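# Microscopic theory of decaying Bose polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The broad spectral line of an impurity strongly coupled to a Bose-Einstein condensate has been described by one-boson wave functions with a fitted complex interaction, and by the solvable model of a static impurity, which omits recoil and three-body physics. Here we derive the leading corrections to the solvable model. We obtain the Ramsey signal through second order in the impurity recoil and in a running three-body coupling, at any scattering length and with no limit on the number of dressing bosons. The only inputs are the masses, the density, the scattering length and the two Efimov parameters. At unitarity the result takes a closed form. There, recoil, elastic three-body scattering and weak three-body loss all *slow down* the decay of the contrast. Away from unitarity, we obtain the decay rate of the polaron and the damping of the beat between its branches. The expansion is controlled for a heavy impurity away from trimer resonances. Extrapolated to equal masses, recoil changes the dephasing rate at unitarity by only 5–7%.

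*Introduction.* Spectroscopy and interferometry with cold atoms have resolved the energy and the formation of the Bose polaron [1–3]. Recent experiments also show that its coherence is short lived at strong coupling. In a homogeneous condensate at unitarity, the contrast decays on the time scale set by the density [4]. On the repulsive side, the beat between the two polaron branches is strongly damped [5].

Alhyder *et al.* [6] reproduced these observations by combining the ladder approximation [7] with a complex impurity-boson coupling. Its imaginary part contains two fitted parameters, $\Gamma$ and $\gamma$, and represents decay into states with several dressing bosons. They left the microscopic calculation of this decay open.

The available microscopic approaches cover different parts of the problem. Variational states with two or three excitations include recoil and Efimov physics, but restrict the size of the dressing cloud [8,9]. The static impurity in an ideal condensate has an unrestricted cloud and was solved exactly by Drescher, Salmhofer and Enss [10]; see also Ref. [11]. With the reduced mass inserted, this solution describes equal-mass data unexpectedly well [4,12], although it drops recoil and three-body correlations altogether. Recoil-induced correlations have been treated by a renormalization group in the Fröhlich model [13], and three-body repulsion in the bound states of a static impurity [14].

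Motivated by this, we expand around the static solution. We first derive the Ramsey signal through second order and express its one unknown coupling by the standard Efimov parameters. We then extract the spectral and dynamical consequences. The zeroth order is that of Ref. [10]. To our knowledge, the corrections at arbitrary scattering length and density are new.

*Framework.* We consider an impurity of mass $M$, injected at rest into an ideal condensate of density $n$ and boson mass $m$ at zero temperature. We set $\hbar=2\mu=1$, where $\mu$ is the reduced mass, and define $k_n=(6\pi^2n)^{1/3}$ and $E_n=1/t_n=k_n^2/2$. In the frame of the impurity [15], the Hamiltonian is exactly

$$
H=\sum_i h_i+\sum_{i<j}\left[2\alpha\,\mathbf p_i\cdot\mathbf p_j+W(r_i,r_j)\right],\qquad h=p^2+V(r),\qquad \alpha=\frac{m}{m+M}. \tag{1}
$$

The potential $V$ has range $r_0$ and scattering length $|a|\gg r_0$. It supports no bound state apart from the shallow dimer at $a>0$, and no $p$-wave resonance. The three-body potential $W$ also has range $r_0$, and $\operatorname{Im}W\le0$ describes recombination into deep dimers. Both potentials are smooth. We count $\alpha$ and $W$ as quantities of order $\varepsilon$.

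The Ramsey signal is $A(t)=\langle\mathrm{BEC}|e^{-iHt}|\mathrm{BEC}\rangle$, and its Fourier transform is the injection spectrum. It is convenient to use

$$
\tau=it,\qquad \nu=4\pi n\tau^{3/2},\qquad z=\frac{\sqrt\tau}{a},\qquad Q(\sigma)=\frac{e^{z^2\sigma}\operatorname{erfc}(-z\sqrt\sigma)-1}{z}. \tag{2}
$$

Here $4\pi\sqrt\tau\,Q(\sigma)$ is the contact amplitude of the static dressing cloud at time $\sigma t$. For $\varepsilon=0$ one has $\ln A=\nu F$ with $F=\int_0^1Q\,d\sigma$ [10].

*Microscopic model.—* Our main result, derived in the Supplemental Material below, is

$$
\boxed{\ \ln A=\nu F+\nu^2\left[-\frac{\pi}{4}G\,I+\frac{\pi^2}{8}G^2J+\frac{3\alpha^2}{8\pi}R\right]+\frac{\pi^2}{4}G^2\nu^3L+O(\varepsilon^3).\ } \tag{3}
$$

The coefficients depend only on $z$. With $\bar Q(\sigma)=Q(1-\sigma)$ and $Q'=dQ/d\sigma$, they are

$$
\begin{aligned}
I&=\int_0^1 d\sigma\,\bar Q(\sigma)^2Q(\sigma)^2,\\
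J&=\lim_{\zeta\to0}\left[\int_{\sigma-\sigma'>\zeta}\bar Q(\sigma)^2\,Q'(\sigma-\sigma')^2\,Q(\sigma')^2+\frac{I}{\pi}\ln\zeta\right],\\
L&=\int_{\sigma>\sigma'}\bar Q(\sigma)^2Q(\sigma)\,Q'(\sigma-\sigma')\,\bar Q(\sigma')Q(\sigma')^2,\\
R&=\lim_{\zeta\to0}\left[\int_{\sigma-\sigma'>\zeta}k(\sigma,\sigma')^2+\frac{16I}{9}\ln\zeta\right],\qquad
k(\sigma,\sigma')=\int_0^{\sigma'}\!du\int_\sigma^1\!du'\,\frac{Q(u)\bar Q(u')}{(u'-u)^{5/2}},
\end{aligned} \tag{4}
$$

where $\sigma,\sigma'\in[0,1]$. All short-range details enter through one dimensionless three-body coupling, evaluated in Eq. (3) at $\ell=\sqrt\tau$:

$$
G(\ell)=s_0\cot\!\left[s_0\ln\!\left(e^{\gamma_E/2}\kappa_*\ell\right)+i\eta_*\right]-\frac{s_0^2}{2}+O(\varepsilon^3). \tag{5}
$$

Here $\gamma_E$ is Euler's constant, and $\kappa_*$ and $\eta_*$ are the Efimov and inelasticity parameters [16]. Without loss, $-\kappa_*^2$ is a trimer energy at unitarity. The Efimov exponent solves $s_0\cosh(\pi s_0/2)\sin2\vartheta=2\sinh(\vartheta s_0)$ with $\sin\vartheta=\alpha$ [16], so that

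$$
s_0^2=\frac{16\alpha^2}{3\pi^2}+O(\alpha^4). \tag{6}
$$

Equation (5) is a weak-coupling form of the three-body limit cycle [17]. Since $\kappa_*$ and $\eta_*$ are vacuum properties of three atoms, no parameter is fitted to the polaron signal.

Equation (3) is not a low-density expansion. A contribution of order $n^j$ to $\ln A$ must connect $j$ bosons and is therefore at least of order $\varepsilon^{j-1}$. Thus Eq. (3) holds at any fixed $k_na$ and $t/t_n$, and $A$ itself contains all powers of the density. The requirements are $\alpha\ll1$ and $|G|\ll1$. The second fails near the poles of Eq. (5), where a trimer has an energy of order $1/t$.

*Spectral properties.—* At unitarity the integrals in Eq. (4) can be done analytically. With $x=\frac{16\sqrt\pi}{3}n\tau^{3/2}$ we find

$$
\ln A=x-\frac38\left[G+\frac{11}{12}\left(G^2+s_0^2\right)+\frac{7\pi^2}{40}s_0^2\right]x^2+\frac{6(1+3\ln2)}{35}\,G^2x^3+O(\varepsilon^3). \tag{7}
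$$

For real $\ell$ we write $G(\ell)=G'-iG''$, and we take the loss to be weak, $0\le G''=O(\varepsilon^2)$. The continuation from $\ell=\sqrt t$ to $\ell=\sqrt{it}$ adds $-i\pi(G'^2+s_0^2)/4$ to $G$. We also have $x=(-1+i)u$ with $u=\frac{16}{9\pi^{3/2}}(t/t_n)^{3/2}$. Hence

$$
\ln|A|=-u+\left[\frac34G''+\frac{3\pi}{16}\left(G'^2+s_0^2\right)\right]u^2+\frac{12(1+3\ln2)}{35}G'^2u^3+O(\varepsilon^3). \tag{8}
$$

We define the width $\Gamma_{\rm pol}$ as the inverse of the time at which $|A|$ first reaches $1/e$. For a Lorentzian line this is the half width. Equation (8) gives

$$
\frac{\Gamma_{\rm pol}}{E_n}=\left(\frac{16}{9\pi^{3/2}}\right)^{2/3}\left[1-\frac{\pi s_0^2}{8}-\frac{G''}{2}-\left(\frac\pi8+\frac{8(1+3\ln2)}{35}\right)G'^2+O(\varepsilon^3)\right], \tag{9}
$$

with $G$ taken at $\ell\sim\sqrt{t_n}$. The prefactor is $0.467$, and the coefficient of $G'^2$ is $1.10$.

Equation (9) has no first-order term in either $\alpha$ or $G'$. This gives a reason for the accuracy of the static solution. The recoil term $\pi s_0^2/8\simeq2\alpha^2/3\pi$ is universal. For equal masses it is 5% with Eq. (6), or 7% with the exact $s_0=0.414$. For small $G$ this gives $\Gamma_{\rm pol}\approx0.44E_n$, close to the measured decay time of about $2t_n$ [4].

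Moreover, every correction in Eq. (9) *reduces* the width. In this regime, opening a decay channel into lower states does not broaden the line at unitarity, in contrast to the mechanism proposed in Ref. [6]. The width comes from the many low-energy bosons excited by the quench [10]. The sign of the loss term follows from Eq. (4): at unitarity the product of contact amplitudes is proportional to $\tau^2=-t^2$.

Loss acts differently for $a>0$ and $t\gg a^2$. The static spectrum is then a Poisson series of lines with $j=0,1,\dots$ bound bosons and mean $\langle j\rangle=8\pi na^3$ [10]. The terms of Eq. (3) that grow with time move these lines to

$$
\omega_j=4\pi na-\frac{j}{a^2}+G(a)\left[4\pi^3n^2a^4+8\pi^2na\,j+\frac{\pi j(j-1)}{a^2}\right]+O(\varepsilon^2). \tag{10}
$$

For $n=\alpha=0$ and $G=1/\ln(a/r)$, with $r$ a short length, this reproduces the cluster energies of Ref. [14]. At first order in the loss, the added width grows with $j$. The repulsive polaron ($j=0$) is therefore broadened less than the attractive branch, which is the ordering seen in Ref. [4].

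*Dynamical properties.—* According to Eq. (10), loss damps the beat between the lines $j=0$ and $j=1$ at the rate $8\pi^2G''na=\frac83G''k_na\,E_n$. This is a microscopic damping that is linear in $a$.

The polaron line itself has no such term. For $t\gg a^2$, the leading non-oscillating terms of the contrast are

$$
\ln|A|\simeq-4\sqrt{2\pi}\,na^2\sqrt t-\pi^3n^2a^4\left[\pi s_0^2+4G''+4\pi\,\theta(a)\,G'^2\right]t, \tag{11}
$$

with $G$ at $\ell=|a|$. The first term is the static result [10]. The three terms in the bracket describe recoil-induced emission of boson pairs, recombination into deep dimers, and recombination into the shallow dimer (cf. Ref. [18]). The polaron width $4\pi n|a|\Gamma$ of Ref. [6] thus has no counterpart in a homogeneous ideal condensate at this order. This is consistent with its partial attribution to finite-size effects [4].

At unitarity, Eq. (7) gives the phase

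$$
\arg A=u+\frac34G'u^2+O(\varepsilon^2). \tag{12}
$$

The phase responds to the elastic three-body coupling at first order, while the contrast does so only at second order. In Ref. [4], the static solution indeed describes the contrast for longer than it describes the phase.

Two features distinguish Eq. (7) from the phenomenological model. First, the ladder approximation gives $A=\sum_j\nu^j/\Gamma(3j/2+1)$ at unitarity. Its $x^2$ coefficient in $\ln A$ is $3\pi/32-1/2\approx-0.21$, whereas the true coefficient vanishes as $\varepsilon\to0$. Second, the replacement $1/a\to i\gamma n^{1/3}$ of Ref. [6] produces a term $-2\pi i\gamma n^{4/3}t^2$. No such term appears in Eq. (7), whose first correction is of order $n^2t^3$. The phase at short times therefore separates the two descriptions.

*Summary.—* We calculated the Ramsey signal of a Bose polaron through second order in recoil and three-body coupling, for arbitrary scattering length and an unrestricted dressing cloud. Within its range of validity, the result replaces a fitted complex interaction by explicit functions of few-body parameters.

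The limits of the calculation are as follows. It is an asymptotic expansion: we bound the remainder at fixed time and range, but not uniformly in either. For equal masses $s_0$ is only moderately small, so the numbers quoted for that case are extrapolations. We have not evaluated Eq. (4) numerically against the data of Refs. [4,5]. Boson-boson repulsion and temperature are omitted. They can be added to the same expansion, which would be the next step towards a full comparison with experiment.

---

# Supplemental Material

### Expansion around the static impurity

We write $H=H_0+\sum_{i<j}U_{ij}$ with $U_{12}=2\alpha\,\mathbf p_1\cdot\mathbf p_2+W$. The condensate is a coherent state of amplitude $\sqrt n$. Under $e^{-H_0s}$ it stays coherent, with amplitude $\sqrt n\,\phi_s$ and $\phi_s=e^{-hs}1$. The static signal is therefore $A_0=\exp[n\int d^3r\,(\phi_\tau-1)]$. All time integrals below run along the segment from $0$ to $\tau=it$.

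We apply Wick's theorem to the Dyson series. At a vertex at time $s$, an uncontracted annihilation operator gives $\sqrt n\,\phi_s$ and an uncontracted creation operator gives $\sqrt n\,\phi_{\tau-s}$. A contraction between times $s>s'$ gives $e^{-h\delta}$, with $\delta=s-s'$. The logarithm of $A/A_0$ is the sum of connected diagrams.

Let $\Phi_s=\phi_s\otimes\phi_s$, let $(f,g)=\int fg$, and define

$$
w_{s_1,s_2}(\mathbf r_1)=\int d^3r_2\,\phi_{s_2}(\mathbf r_2)\,[U\Phi_{s_1}](\mathbf r_1,\mathbf r_2).
$$

Then

$$
\begin{aligned}
\ln\frac{A}{A_0}={}&-\frac{n^2}{2}\int_0^\tau\! ds\,(\Phi_{\tau-s},U\Phi_s)+\frac{n^2}{2}\int_{s>s'}(\Phi_{\tau-s},Ue^{-(h_1+h_2)\delta}U\Phi_{s'})\\
&+n^3\int_{s>s'}(w_{\tau-s,s},e^{-h\delta}w_{s',\tau-s'})+O(\varepsilon^3).
\end{aligned} \tag{S1}
$$

To bound the remainder, iterate Duhamel's formula three times. The exact propagator is a contraction because $\operatorname{Im}W\le0$. It acts on a coherent state with at most six added quanta. Their wave functions have square-integrable derivatives of all orders, because $V$ and $W$ are smooth and of finite range. This vector has a finite norm of order $\varepsilon^3$ at fixed $t$, $n$ and $r_0$. Since $A_0\neq0$, the same estimate holds for $\ln A$.

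The function $\phi_s$ is isotropic, so $(\phi_{s_1},\mathbf p\,\phi_{s_2})=0$. Recoil therefore drops out of the first and third terms of Eq. (S1). In the second term, recoil puts both bosons in $p$ waves while $W$ leaves them in $s$ waves, so there is no cross term. The whole recoil contribution is

$$
6\alpha^2n^2\int_{s>s'}K(s,s')^2,\qquad K(s,s')=\frac13\sum_{b=1}^3(\partial_b\phi_{\tau-s},e^{-h\delta}\partial_b\phi_{s'}). \tag{S2}
$$

### Zero-range limit

For $r_0\to0$, the resolvent $(\lambda+h)^{-1}$ tends to the free resolvent plus $\tilde D(\lambda)f_\lambda(r)f_\lambda(r')$ [19], where

$$
\tilde D(\lambda)=\frac{4\pi}{\sqrt\lambda-1/a},\qquad f_\lambda(r)=\frac{e^{-\sqrt\lambda r}}{4\pi r}.
$$

Inside the potential this second term dominates. There $f_\lambda$ is replaced by the resonant zero-energy solution $\chi$, normalized to $\chi\to1/4\pi r$.

Let $D(s)$ be the inverse Laplace transform of $\tilde D$, and let $q(s)=\int_0^sD$. Explicitly,

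$$
q(\sigma\tau)=4\pi\sqrt\tau\,Q(\sigma),\qquad D(\sigma\tau)=\frac{4\pi}{\sqrt\tau}Q'(\sigma). \tag{S3}
$$

Near the impurity, $\phi_s\simeq q(s)\chi$ and $e^{-h\delta}(\mathbf r,\mathbf r')\simeq D(\delta)\chi(r)\chi(r')$ for $|s|,|\delta|\gg r_0^2$.

The Fourier transform of $\phi_s-1$ is $\int_0^sdu\,q(u)e^{-p^2(s-u)}$, and $p$ waves propagate freely. The Gaussian momentum integral in Eq. (S2) then gives

$$
K=\frac{1}{16\pi^{3/2}}\int_0^{s'}\!du\int_s^\tau\! du'\,\frac{q(u)\,q(\tau-u')}{(u'-u)^{5/2}}=\sqrt{\pi\tau}\;k(\sigma,\sigma'). \tag{S4}
$$

We now split the $\delta$ integrals at $\delta_0=\zeta\tau$, with $r_0^2\ll|\delta_0|\ll t,a^2$. For shorter $\delta$, the second term of Eq. (S1) probes only short distances, where $\Phi_s\simeq q(s)^2\chi\otimes\chi$. This piece has the same form as the first term. The two combine into a single constant,

$$
g_0=(\chi\chi,W\chi\chi)-\int_0^{\delta_0}d\delta\,(\chi\chi,Ue^{-(h_1+h_2)\delta}U\chi\chi). \tag{S5}
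$$

The short-time piece of the third term is $O(\sqrt{\delta_0})$ and vanishes in the limit. For longer $\delta$, each $W$ acts as a contact vertex of strength $g_0$, up to higher orders in $\varepsilon$. Hence

$$
\begin{aligned}
\ln\frac A{A_0}={}&-\frac{g_0n^2}{2}\int_0^\tau\! ds\,q(\tau-s)^2q(s)^2+n^2\int_{\delta>\delta_0}\left[\frac{g_0^2}{2}q(\tau-s)^2D(\delta)^2q(s')^2+6\alpha^2K^2\right]\\
&+g_0^2n^3\int_{s>s'}q(\tau-s)^2q(s)\,D(\delta)\,q(\tau-s')q(s')^2.
\end{aligned} \tag{S6}
$$

For $\sigma'\to\sigma$ one has $Q'^2\simeq1/[\pi(\sigma-\sigma')]$ and $k\simeq\frac43Q\bar Q/\sqrt{\sigma-\sigma'}$. Both logarithmic divergences in Eq. (S6) are therefore proportional to $I$, for every $a$.

We set $G_0=32\pi g_0$ and insert Eqs. (S3) and (S4). The coefficient of $-\frac\pi4\nu^2I$ becomes $G(\sqrt\tau)$, where

$$
G(\ell)=G_0-\frac12\left(G_0^2+\frac{16\alpha^2}{3\pi^2}\right)\ln\frac{\ell^2}{\delta_0}. \tag{S7}
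$$

By Eq. (S5), this is independent of $\delta_0$ through second order. The remaining finite parts are those of Eq. (4), which establishes Eq. (3).

Equation (S7) implies $dG/d\ln\ell=-G^2-16\alpha^2/3\pi^2$. The period of this flow agrees with the known Efimov exponent, Eq. (6).

### Relation to the Efimov parameters

We fix $G$ by calculating one energy in two ways. Place the impurity and two bosons at unitarity in harmonic traps of a common frequency, which we set to one. The center of mass separates, and the one-body Hamiltonian becomes $h+r^2/4$. With $\mathbf c=\mathbf r/2+\nabla$, the perturbation is

$$
-\alpha\left(\mathbf c_1\cdot\mathbf c_2+\mathbf c_1^\dagger\cdot\mathbf c_2^\dagger\right)+\frac{\alpha^2}{4}\left(r_1^2+r_2^2\right)+W+O(\alpha^3). \tag{S8}
$$

The one-body ground state is $\psi=(2\pi)^{-3/4}e^{-r^2/4}/r$. It has energy $1/2$, $\langle r^2\rangle=1$, and a contact amplitude $q_0$ with $q_0^4=32\pi$. The first-order shift of the two-boson energy is thus $G_0+\alpha^2/2$.

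At second order we use the same cutoff $\delta_0$, and write $e^{-2\delta}=\sin^2\theta$ and $\Lambda=-\ln2\delta_0$. The $s$-wave states are the even states of a one-dimensional oscillator, so $D(\delta)=q_0^2e^{-\delta/2}/\cos\theta$. The three-body coupling therefore contributes

$$
-G_0^2\int_{\delta_0}^\infty\tan^2\theta\,d\delta=-\frac{G_0^2\Lambda}{2}.
$$

Recoil couples to $p$-wave oscillator states of energy $2j+5/2$. We apply $\mathbf c^\dagger$ and $\mathbf c$ to $(p^2+r^2/4-1/2)\psi=q_0\delta^3(\mathbf r)$. This shows that the overlaps of these states with $\mathbf c^\dagger\psi$ and $\mathbf c\psi$ are $b_j/(2j+1)$ and $-b_j/(2j+3)$, where $b_j^2=\frac2\pi(5/2)_j/j!$.

The sums $\frac{3\pi}{2}\sum_jb_j^2\sin^{2j}\theta$ with denominators $(2j+1)^2$, $(2j+1)(2j+3)$ and $(2j+3)^2$ are, respectively,

$$
S_1=\frac1{\cos\theta}+\frac{2\theta}{\sin\theta},\qquad S_2=\frac1{\cos\theta},\qquad S_3=\frac{1}{\cos\theta\sin^2\theta}-\frac{\theta}{\sin^3\theta}.
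$$

Their squares, integrated with the measure $\sin^2\theta\,d(\sin^2\theta)$ up to the cutoff, give $\Lambda-1+\pi^2$, $\Lambda-1$ and $\Lambda-1-\pi^2/4$. The second-order recoil shift is

$$
-\frac{4\alpha^2}{3\pi^2}\int_{\delta_0}^\infty d\delta\,e^{-4\delta}\left(S_1^2+2S_2^2+S_3^2\right)=-\frac{s_0^2}{2}(\Lambda-1)-\frac{\alpha^2}{2}.
$$

Adding all terms and using Eq. (S7), we obtain

$$
E-1=G(1/\sqrt2)+\frac{s_0^2}{2}+O(\varepsilon^3). \tag{S9}
$$

The same level follows from the hyperspherical solution [16,20]. The hyperradial function obeys

$$
-f''-\frac{f'}{\varrho}-\frac{s_0^2}{\varrho^2}f+\frac{\varrho^2}{4}f=Ef .
$$

At small $\varrho$ it satisfies $f\propto\sin[s_0\ln(\kappa_*\varrho/2)-\arg\Gamma(1+is_0)+i\eta_*]$, which defines $\kappa_*$ and $\eta_*$. The solution that decays at large $\varrho$ behaves at small $\varrho$ as

$$
f\propto\frac{\Gamma(-is_0)}{\Gamma[(1-is_0-E)/2]}\left(\frac{\varrho^2}{2}\right)^{is_0/2}+(s_0\to-s_0).
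$$

For $s_0,E-1=O(\varepsilon)$ we use $1/\Gamma(w)=we^{\gamma_Ew}[1+O(w^2)]$. The logarithmic derivative $\varrho f'/f$ of this form, at $\varrho^2=2e^{-\gamma_E}$, is then $E-1+O(\varepsilon^3)$. Matching it to the boundary condition gives

$$
E-1=s_0\cot\!\left[s_0\ln\!\left(e^{\gamma_E/2}\kappa_*/\sqrt2\right)+i\eta_*\right]+O(\varepsilon^3). \tag{S10}
$$

The trap frequency was arbitrary, so Eqs. (S9) and (S10) give Eq. (5) for any $\ell$.

### Integrals at unitarity

For $z=0$ we have $Q=2\sqrt{\sigma/\pi}$. Hence $F=4/(3\sqrt\pi)$, $I=8/(3\pi^2)$, and

$$
J=\frac{8}{3\pi^3}\lim_{\zeta\to0}\left[\int_\zeta^1\frac{(1-\delta)^3}{\delta}\,d\delta+\ln\zeta\right]=-\frac{44}{9\pi^3}. \tag{S11}
$$

For $L$ and $R$ we substitute $\xi=\sigma/(1-\sigma)$ and $v\xi=\sigma'/(1-\sigma')$, with $0<v<1$. Expanding in $1-v$ gives

$$
\begin{aligned}
\frac{\pi^{7/2}L}{64}&=\int_0^1\frac{v\,dv}{\sqrt{1-v}}\int_0^\infty\frac{\xi^2\,d\xi}{(1+\xi)^3(1+v\xi)^3}\\
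&=\sum_{j\ge0}\frac{(j+1)(j+2)}{(j+\frac12)(j+\frac32)(j+3)(j+4)(j+5)}=\frac{8(1+3\ln2)}{315}.
\end{aligned} \tag{S12}
$$

The last step uses partial fractions. The residues, in the order of the factors in the denominator, are $\frac{2}{105},\frac{2}{105},\frac{4}{15},-\frac{24}{35},\frac{8}{21}$.

In $k$, the $u'$ integral is

$$
\int_\sigma^1\frac{\sqrt{1-u'}\,du'}{(u'-u)^{5/2}}=\frac{2(1-\sigma)^{3/2}}{3(1-u)(\sigma-u)^{3/2}}.
$$

The substitution $w^2=u/(\sigma-u)$ then gives

$$
k=\frac{16}{3\pi}(y-\arctan y),\qquad y^2=\frac{\sigma'(1-\sigma)}{\sigma-\sigma'}=\frac{v}{1-v}. \tag{S13}
$$

Integrating the Jacobian over $\xi$ leaves the measure $-dP$, where

$$
P(v)=\frac{v\ln v}{(1-v)^2}+\frac1{1-v}-\frac12 .
$$

We first impose the cutoff $y<Y=\zeta^{-1/2}$ and define

$$
C(y)=\int_y^\infty\frac{y'^2P\,dy'}{1+y'^2}=\frac{y^5}{5}\ln(1+y^{-2})-\frac{y^3}{5}+\frac{y+\operatorname{arccot}y}{10}.
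$$

For large $Y$,

$$
\int_0^YC\,dy=\frac{\ln Y}{6}+\frac19,\qquad\int_0^\infty\frac{C\,dy}{1+y^2}=\frac{7\pi^2}{240}-\frac18 .
$$

Two integrations by parts, with boundary terms $-1/6$ and $-1/3$, yield

$$
-\int(y-\arctan y)^2\,dP=-\frac12+2\int_0^Y\frac{y^2C\,dy}{1+y^2}=\frac{\ln Y}{3}-\frac1{36}-\frac{7\pi^2}{120}.
$$

The actual cutoff $\sigma-\sigma'>\zeta$ corresponds to $y^2<\sigma(1-\sigma)/\zeta$. This adds $\int_0^1\sigma(1-\sigma)\ln[\sigma(1-\sigma)]\,d\sigma=-5/18$. Therefore

$$
R=-\frac{128}{27\pi^2}\left(\frac{11}{6}+\frac{7\pi^2}{20}\right). \tag{S14}
$$

Inserting Eqs. (S11), (S12) and (S14) into Eq. (3) gives Eq. (7).

The constants can be checked against each other. The Laplace transform of $\tau^3\ln\tau$ is $6\lambda^{-4}(11/6-\gamma_E-\ln\lambda)$. The coefficient $11/12$ in Eq. (7) therefore cancels the factor $e^{\gamma_E/2}$ in Eq. (5), which was obtained independently in the trap. To this order, the transformed $n^2$ term depends on $\kappa_*$ only through $\cot[s_0\ln(\kappa_*/\sqrt\lambda)+i\eta_*]$. The poles of this function are the Efimov trimers, as they must be.

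### Long times

For $|s|\gg a^2$,

$$
q(s)=-4\pi a\left[1-2\theta(a)e^{s/a^2}\right]+O(s^{-1/2}).
$$

The part of the first-order term in Eq. (S6) that grows linearly in time is

$$
-4\pi^3G\,n^2a^4\tau\left[1+16\,\theta(a)\left(e^{\tau/a^2}+e^{2\tau/a^2}\right)\right]. \tag{S15}
$$

For $a>0$, the static signal contains the factor $e^{\beta}=\sum_j\beta^j/j!$ with $\beta=8\pi na^3e^{\tau/a^2}$. Multiplying it by $\beta$ or $\beta^2$ weights its $j$th term by $j$ or $j(j-1)$. Equation (S15) thus gives the shifts in Eq. (10).

For the non-oscillating terms that grow like $\tau$, we replace $q$ by $-4\pi a$. There are three second-order contributions.

*Recoil.* Here

$$
z^2k\to\frac43\left[(\sigma-\sigma')^{-1/2}-\sigma^{-1/2}-(1-\sigma')^{-1/2}+1\right],
$$

so $z^4R$ tends to a real constant, which affects only the phase. The decay comes from the part $-\frac12s_0^2\ln\tau$ of $G(\sqrt\tau)$ in Eq. (S15). It adds $-\pi^4s_0^2n^2a^4t$ to $\ln|A|$.

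*The $D^2$ term.* The $\delta$ integral converges on the scale $a^2$, in the Abel sense if $a>0$. This replaces $\ln\tau$ by $\ln a^2$ in the $G^2$ part of the running. For $a<0$ the result is a real energy shift.

For $a>0$ we write $D=4\pi[2e^{\delta/a^2}/a+d(\delta)]$, with $\tilde d(\lambda)=1/(\sqrt\lambda+1/a)$. Only the cross term in $D^2$ has an imaginary part. It integrates to

$$
\frac{64\pi^2}{a}\,\tilde d(-a^{-2}-i0)=32\pi^2(1+i),
$$

and adds $-4\pi^4G'^2n^2a^4t$ to $\ln|A|$.

*The $n^3$ term.* Its linear growth is proportional to $\tilde D(0)=-4\pi a$ and gives a real energy shift.

Finally, Eq. (S15) contributes $-4\pi^3G''n^2a^4t$, and $\nu F$ contains the term $-8\sqrt\pi\,na^2\sqrt\tau$. Together these give Eq. (11).
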